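\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\rev}{\textsc{Rev}}
\newcommand{\srev}{\textsc{SRev}}
\newcommand{\vcg}{\textsc{VCG}}
\newcommand{\comp}{\textsc{Comp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Competition Complexity for Additive Buyers over Correlated Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many extra bidders does the VCG mechanism need in order to match the revenue of the optimal Bayesian auction? For $n$ additive bidders and $m$ independent regular items, the answer is known up to constant factors. For correlated items it can be infinite. We prove Bulow-Klemperer theorems for several standard models of correlation, with arbitrary regular marginals and no loss of revenue.

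Our main theorem is that $O(n\log m)$ extra bidders suffice whenever a bidder's values are positively dependent and regress to the mean. This includes every Gaussian copula with nonnegative correlations, however strong, and is tight for $n\le m^{1-\Omega(1)}$. With Gaussian correlations of arbitrary sign, selling separately is still an $O(\log m)$-approximation. For extreme-value copulas, both bounds of Beyhaghi and Weinberg hold up to constants, with $m$ replaced by the extremal coefficient. With a sufficiently strong common factor, \emph{one} extra bidder suffices for all $n$ and $m$. In contrast, two affiliated regular items can have infinite competition complexity.

The main proof constructs a dual flow whose loss is paid for by a decrease in entropy.
\end{abstract}

\section{Introduction}

Bulow and Klemperer~\cite{BK96} showed that a seller of one regular item gains more from one extra bidder than from designing the optimal auction. With several items, the optimal auction is far more complicated, so such a guarantee is more valuable. Eden et al.~\cite{EFFTW17} defined the \emph{competition complexity} as the number of extra bidders with which VCG matches the optimal revenue. For $n$ additive bidders and $m$ independent regular items, Beyhaghi and Weinberg~\cite{BW19} bounded it by $O(n\log(2m/n))$ when $n\le m$ and by $O(\sqrt{nm})$ when $n\ge m$. Both bounds are tight~\cite{FFR18,DRWX24}.

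These results assume that a bidder's value for one item says nothing about her value for another. That rules out differences in income, similarities between goods, and the correlated probit and nested logit models of demand. The assumption cannot simply be dropped: with two correlated items, the optimal revenue can be infinite while selling separately earns a finite amount~\cite{HN19}. The question is whether competition can replace optimization under the kinds of correlation that are actually used to model buyers. We show that it can.

A joint distribution consists of its marginals and its \emph{copula}, the joint law of the quantiles. Throughout, the marginals are arbitrary regular distributions and may differ across items. All other hypotheses concern the copula. Informally, a copula is \emph{mean-reverting} if, on a suitable common scale, learning that a bidder's score for one item is higher by $t$ raises each of her other scores by between $0$ and $t$.\\

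\noindent\textbf{Main Result:} For every mean-reverting copula, the competition complexity of $n$ additive bidders over $m$ regular items is $O(n\log 2m)$, with a constant depending only on the scale (Theorem~\ref{thm:main}). In particular, this holds with an absolute constant for all Gaussian copulas with nonnegative correlations.\\

Independent items already require $\Omega(n\log(m/n))$ extra bidders~\cite{FFR18}. So for $n\le m^{1-\Omega(1)}$, the worst case over this class is within a constant factor of the independent case. We do not know the worst case for larger $n$. We also prove the following.
\begin{itemize}
\item \textbf{One extra bidder.} With a sufficiently strong common factor, $\vcg_{n+1}\ge\rev_n$ for all $n$ and $m$, however the remaining randomness is correlated (Theorem~\ref{thm:factor}).
\item \textbf{Extreme-value copulas.} Both bounds of~\cite{BW19} hold up to constants, with $m$ replaced by the extremal coefficient $\kappa\in[1,m]$ (Theorem~\ref{thm:ev}). This class contains independence and nested logit.
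\item \textbf{Gaussian copulas.} If the correlations lie in $[0,\rho]$ with $\rho<1$, then $O_\rho((nm)^{(1+\rho)/2})$ extra bidders suffice (Theorem~\ref{thm:rho}). For \emph{every} correlation matrix and every $n$, selling separately is an $O(\log 2m)$-approximation (Theorem~\ref{thm:signed}).
\item \textbf{Impossibility.} Neither inequality in the definition of mean reversion can be removed. Two affiliated regular items can have infinite competition complexity, and so can two negatively correlated regular items (Theorem~\ref{thm:lower}).
\end{itemize}

\subsection{Brief Technical Overview}

We bound the optimal revenue using a dual object that we call a \emph{certificate}. It depends only on the copula. For each type and item $k$, it gives a fraction $\theta_k$ of Myerson's information rent that the seller must give up. If $q_k$ is the probability of a higher value for item $k$, the \emph{loss} on item $k$ is $\E[(1-\theta_k)/q_k]$. We show that a nonnegative certificate with loss at most $L$ on every item gives competition complexity $O(n(1+L))$.

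The benchmark used in~\cite{EFFTW17,BW19} sets $\theta_k=1$ for the bidder's highest-ranked item and $\theta_k=0$ for the rest. Its loss is unbounded already for two nearly identical items, because their ranks stay close far into the tail. In general, clusters of items can separate at many different depths in the tail, and a certificate must account for all of them.

We replace the highest-ranked item by a probability distribution $\pi$ over items. One can think of $\pi$ as a posterior on which item is responsible for the bidder being exceptional. The certificate incurs loss while the items that carry this posterior drift apart. But then the posterior becomes more concentrated. Its entropy is at most $\ln m$, and this lets us bound the total loss over all depths by $O(\log m)$.

\subsection{Connection to Related Works}

\noindent\textbf{Competition complexity.} The results of~\cite{EFFTW17,FFR18,BW19,DRWX24} assume independent items. So do the guarantees for other simple auctions of Cai and Saxena~\cite{CS21}, and Huang's recent theorem that a bundle auction with two bidders beats the optimal mechanism for one~\cite{Hua26}. Eden et al.\ observed that~\cite{HN19} precludes any bound for arbitrary correlated values.

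The closest positive result is that of Beyhaghi et al.~\cite{BCFLW25}. For $\alpha$-strongly regular items, they show that VCG with $11n/\alpha$ extra bidders matches the optimal \emph{welfare}. Both quantities depend only on the marginals, so this bound survives any correlation. However, it diverges as $\alpha\to0$, and matching welfare requires $\Omega(n)$ extra bidders. To our knowledge, no finite bound covering all regular marginals was known for the families studied here.\\

\noindent\textbf{Approximation with correlated items.} For independent items and one buyer, selling separately is a $\Theta(\log m)$-approximation~\cite{HN17,LY13}. Approximation results are also known for common base values and some linear correlations~\cite{CMS15,BDHS15}, for smoothed instances~\cite{PSW19}, and for Markov random fields~\cite{CO21,LPS24}. The guarantees for Markov random fields depend on a bound on the interaction strength, which is infinite for correlated Gaussians. Unlike these works we need regular marginals, and Appendix~\ref{app:lower} explains why.\\

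\noindent\textbf{Techniques.} Certificates are continuous versions of the dual flows of Cai, Devanur and Weinberg~\cite{CDW16}, placed in quantile space as in~\cite{EFFTW17}. Integration by parts along curves of types is due to Armstrong~\cite{Arm96} and was developed by Haghpanah and Hartline~\cite{HH15}. Carroll~\cite{Car17} showed that selling separately to one buyer is optimal for comonotone regular values. Truncated equal-revenue curves play a role in our reduction similar to their role in~\cite{DRWX24}. Our entropy calculation was suggested by the relation between mutual information and estimation error~\cite{GSV05}. Our lower bounds adapt the menus of~\cite{BCKW15,HN19}.

\subsection{Roadmap}

Section~\ref{sec:prelim} introduces certificates. Section~\ref{sec:warm} treats common factors. Section~\ref{sec:reduction} converts certificates into competition complexity bounds and gives two applications. Section~\ref{sec:main} proves the main result. Appendix~\ref{app:lower} contains the lower bounds, and Appendix~\ref{app:signed} treats Gaussian correlations of arbitrary sign.

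\section{Notation and Preliminaries}\label{sec:prelim}

Bidders are additive and i.i.d. Each draws a vector $q\in(0,1)^m$ whose coordinates are uniform; the law of $q$ is the copula. Her value for item $k$ is $v_k=V_k(q_k)=R_k(q_k)/q_k$. Thus \emph{small quantiles mean high values}, which reverses the convention of~\cite{BW19}.

Item $k$ is \emph{regular} if its revenue curve $R_k\ge0$ is concave. We extend $R_k$ continuously to $[0,1]$ and allow $R_k(0)>0$, as for the equal-revenue distribution $R_k\equiv1$. The virtual value is the right derivative $\varphi_k=R_k'(q_k)$. Note that $v_k-\varphi_k=-q_kV_k'(q_k)\ge0$.

We use the following revenue quantities.
\begin{itemize}
\item $\rev_n$ is the supremum revenue of randomized, Bayesian incentive compatible, interim individually rational mechanisms with $n$ bidders.
\item $\vcg_n$ is the revenue of a second-price auction on each item, with no reserve.
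\item $\srev_n$ is the sum of the optimal single-item revenues.
\end{itemize}
For a fixed copula, $\comp(n)$ is the least $c$ such that $\vcg_{n+c}\ge\rev_n$ for all regular marginals.

\subsection{Virtual Values and Bulow-Klemperer}

\begin{fact}[\cite{Mye81,BK96}]\label{fact:myerson}
Consider one regular item, and let $q^*_N$ be the least of $N$ independent uniform quantiles. Then
\[
\srev_N=NR(0)+\E[\varphi(q^*_N)^+],\qquad \vcg_N=NR(0)+\E[\varphi(q^*_N)]\quad(N\ge2),
\]
and $\vcg_{N+1}\ge\srev_N$.
\end{fact}

The last inequality remains valid when $R(0)>0$. Indeed, $\E[\varphi]\ge-R(0)$ implies $\E\max\{y,\varphi\}\ge y^+-R(0)$ for every $y$.

Let $\omega$ be the measure on $(0,1]$ with $\omega((q,1])=\varphi(q)^+$. Then
\begin{equation}\label{eq:decomp}
R(q)\le\overline R(q):=R(0)+\int\min\{q,a\}\,\omega(da),\qquad
\srev_N=NR(0)+\int\big(1-(1-a)^N\big)\,\omega(da).
\end{equation}

\subsection{Duality Benchmarks}

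A \emph{utility} is a convex function $u:\R^m\to\R_{\ge0}$ whose subgradients lie in $[0,1]^m$.

\begin{definition}
A \emph{certificate} for a copula is a bounded measurable map $\theta:(0,1)^m\to(-\infty,1]^m$ such that
\begin{equation}\label{eq:cert}
\E[u(v)]\ge\sum_k\E\big[\theta_k(q)\,(v_k-\varphi_k)\,x_k(q)\big]
\end{equation}
for all bounded regular marginals, all utilities $u$, and all measurable selections $x(q)\in\partial u(v)$. We write
\[
\delta_k(t)=\E[1-\theta_k\mid q_k=t],\qquad L_k=\E\Big[\frac{1-\theta_k}{q_k}\Big]=\int_0^1\frac{\delta_k(t)}{t}\,dt,
\]
and call $L_k$ the \emph{loss} on item $k$.
\end{definition}

Certificates form a convex set. Decreasing $\theta$ preserves~\eqref{eq:cert}, so we may cap any solution at $1$. If a solution uses auxiliary randomness, we take its conditional expectation given $q$.

\begin{proposition}\label{prop:bench}
Let $\theta$ be a certificate and put $\Phi_k=\theta_k\varphi_k+(1-\theta_k)v_k$. For all regular marginals,
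\[
\rev_n\le\sum_k\Big(nR_k(0)+\E\max_{i\le n}\Phi_k(q^i)^+\Big),
\]
where $q^i$ is the quantile vector of bidder $i$.
\end{proposition}

\begin{proof}
We may assume that each $\Phi_k^+$ is integrable. Fix a mechanism and a bidder with interim rules $(x,p)$. The function $u(w)=\sup_v(x(v)\cdot w-p(v))^+$ is a utility, with $x(v)\in\partial u(v)$ and $p(v)=v\cdot x(v)-u(v)$.

The values $v_k^\varepsilon=V_k(\max\{q_k,\varepsilon\})$ are bounded and regular. Let $x^\varepsilon=x(v)$ if all $q_k\ge\varepsilon$. Otherwise let $x^\varepsilon$ be the least-norm subgradient of $u$ at $v^\varepsilon$. Put $p^\varepsilon=v^\varepsilon\cdot x^\varepsilon-u(v^\varepsilon)$, which is at least $-u(0)$ by convexity. When $q_k<\varepsilon$, the truncated value and virtual value both equal $V_k(\varepsilon)$. So~\eqref{eq:cert} gives
\[
\E[p^\varepsilon]\le\sum_k\big(R_k(\varepsilon)+\E[\Phi_k^+x_k^\varepsilon]\big).
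\]
As $\varepsilon\to0$, Fatou's lemma and dominated convergence give $\E[p]\le\sum_k(R_k(0)+\E[\Phi_k^+x_k])$. Sum over bidders, and use the fact that each item is allocated at most once.
\end{proof}

All our certificates come from integrating the following identity by parts.

\begin{fact}\label{fact:path}
Let $q(t)$ be a locally Lipschitz curve in $(0,1)^m$, and let $U(t)$ be the value of $u(v)$ along it. Then $U$ is locally Lipschitz, and almost everywhere
\[
U'=\sum_k(-\ln q_k)'\,(v_k-\varphi_k)\,x_k .
\]
\end{fact}

\begin{proof}
The function $s\mapsto U(s)-x(t)\cdot v(s)$ is minimized at $s=t$, so $U'=x\cdot v'$ almost everywhere. Now apply the chain rule. Each $V_k$ has only countably many kinks, and $q_k'=v_k'=0$ almost everywhere on their preimage.
\end{proof}

\section{Warm-Up: One Additional Bidder}\label{sec:warm}

We start with certificates that imitate the effect of extra bidders pointwise.

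\begin{proposition}\label{prop:exact}
Let $c\ge1$ be an integer. If some certificate has $\theta_k\ge(1-q_k)^c$ for all $k$, then $\comp(n)\le c$ for every $n$.
\end{proposition}

\begin{proof}
Lower $\theta_k$ to $(1-q_k)^c$, fix an item, and drop its index. Let $\Phi^*(q)=cR(0)+\E[\varphi(\min\{q,q_c^*\})]$. This function is nonincreasing. Its limit at $q=1$ is $R(1)$ if $c=1$ and $\vcg_c$ otherwise, so it is nonnegative. Integration by parts gives
\[
\Phi^*(q)=(1-q)^c\varphi(q)+c(1-q)^{c-1}R(q)+\int_0^qc(c-1)(1-t)^{c-2}R(t)\,dt .
\]
Since $R(t)\ge tV(q)$ for $t\le q$, the last two terms sum to at least $(1-(1-q)^c)V(q)$. Hence $\Phi^+\le\Phi^*$. The item's term in Proposition~\ref{prop:bench} is therefore at most $nR(0)+\E[\Phi^*(q_n^*)]$, which is its second-price revenue with $n+c$ bidders.
\end{proof}

In a \emph{common factor model}, a bidder has scores $Z_k=S+W_k$. Here $S$ is exponential with mean $1$, and $W$ is an arbitrary random vector independent of $S$. The quantiles are $q_k=Q_k(Z_k)$, where $Q_k(z)=\Pr[Z_k>z]$. The hazard rate of $Z_k$ is
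\[
h_k(z)=1-\frac{\Pr[W_k>z]}{Q_k(z)} .
\]

\begin{theorem}\label{thm:factor}
In a common factor model, let $c\ge1$ be an integer with $h_k\ge(1-Q_k)^c$ for all $k$. Then $\comp(n)\le c$ for all $n$ and $m$. In particular, one extra bidder suffices if $\Pr[W_k>z]\le\Pr[Z_k>z]^2$ for all $k$ and $z$.
\end{theorem}

\begin{proof}
Fix $W$ and view the utility as a bounded nonnegative function $U(S)$. Integration by parts gives $\E[U'(S)]\le\E[U(S)]$. By Fact~\ref{fact:path}, $\theta_k=h_k(Z_k)$ is a certificate. Apply Proposition~\ref{prop:exact}.
\end{proof}

\paragraph{Income and tastes.} Let a bidder's income satisfy $\Pr[I>t]=t^{-\alpha}$ for $t\ge1$. Let her tastes $T_1,\dots,T_m$ be independent of $I$, each uniform on $[0,1]$, with \emph{any} joint law. Suppose that each $v_k$ is a nondecreasing function of $IT_k$ and is regular; for example, $v_k=IT_k$ with $\alpha\ge1$. Then $c=\lceil\alpha\rceil$ extra bidders suffice.

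To see this, take $Z_k=\alpha\ln I+\alpha\ln T_k$. For $z\ge0$ we have $h_k=1$. For $z<0$, the distribution function is $F=\frac{\alpha}{1+\alpha}e^{z/\alpha}$. So $h_k=F/(\alpha(1-F))\ge F^c$, because $cF^{c-1}(1-F)\le1$.

\paragraph{Clayton copulas.} Let $q_k=(1+E_k/G)^{-1/\tau}$, where the $E_k$ are standard exponentials, $G$ is Gamma with shape $1/\tau$, and all are independent. This is the Clayton copula, oriented so that high values cluster. We can write $G=G'e^{-\tau S}$ with $G'$ an independent Gamma variable of shape $1+1/\tau$. So $Z_k=\tau^{-1}\ln(E_k/G)$ is a common factor model, with $h_k=1-Q_k^\tau$. One extra bidder therefore suffices whenever $\tau\ge1$, that is, whenever Kendall's rank correlation is at least $1/3$.

\section{From Certificates to Additional Bidders}\label{sec:reduction}

The next proposition needs only average control of $1-\theta_k$.

\begin{proposition}\label{prop:criterion}
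Let $\theta$ be a nonnegative certificate and let $c\ge1$. Suppose that for every $k$,
\[
\text{(a)}\quad n\int_0^{1/c}\frac{\delta_k(t)}{t}\,dt\le c,\qquad\qquad
\text{(b)}\quad n\delta_k(t)\le c(1+ct)\ \text{ for almost all }t.
\]
Then $\comp(n)\le18c$.
\end{proposition}

\begin{proof}
Let $d=\lceil15c\rceil+1$. Since $d+1\le18c$, Fact~\ref{fact:myerson} reduces the claim to $\rev_n\le\srev_{n+d}$.

Fix an item. In this proof, subscripts index bidders. Put $\Delta_i=(1-\theta_i)/q_i$. By~\eqref{eq:decomp} and $0\le\theta_i\le1$,
\[
\Phi_i^+\le\theta_i\varphi(q_i)^++\Delta_i\overline R(q_i)
=R(0)\Delta_i+\int\big[\I(q_i<a)+a\Delta_i\,\I(q_i\ge a)\big]\,\omega(da).
\]
The integrand is at most $1$. Let $X_a=a\max_i\Delta_i$, and let $\E_a$ denote expectation conditioned on all $q_i\ge a$. Taking the maximum inside the integral gives
\[
\E\max_i\Phi_i^+\le R(0)\,\E\max_i\Delta_i+\int\big[1-(1-a)^n(1-\E_aX_a)\big]\,\omega(da),
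\]
where the integrand is $1$ at $a=1$. We have $\Delta_i\le c$ when $q_i\ge1/c$, so (a) gives $\E\max_i\Delta_i\le2c\le d$. By Proposition~\ref{prop:bench} and~\eqref{eq:decomp}, it remains to prove
\begin{equation}\label{eq:goal}
1-\E_aX_a\ge(1-a)^d\qquad(0<a<1).
\end{equation}

\emph{Case one: $ac\le1/6$.} By (a), $\E_aX_a\le a(c+c/(1-a))\le3ac$. Hence $1-\E_aX_a\ge e^{-6ac}\ge(1-a)^d$.

\emph{Case two: $ac>1/6$.} Set
\[
\eta=\frac1{4c(1+ac)},\qquad t=a+(1-a)\eta,\qquad N=\sum_i(1-\theta_i)\,\I(q_i\le t).
\]
Then $ct\le ac+1/4$, so (b) gives $\E_aN\le\eta c(1+ct)\le1/2$. When all $q_i\ge a$, we have both $X_a\le1$ and $X_a\le\max\{a/t,N\}$. Thus $1-X_a\ge(1-a/t)(1-N)$, and
\[
1-\E_aX_a\ge\frac{(1-a)\eta}{2t}\ge\frac{1-a}{8(1+ac)^2}\ge(1-a)e^{-15ac}\ge(1-a)^d .
\]
The third inequality uses $8<e^{13/6}<e^{13ac}$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:rates}
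Let $\theta$ be a nonnegative certificate, and let $M\ge1$ and $0<\beta\le1$.
\begin{enumerate}
\item[(i)] If all $L_k\le L$, then $\comp(n)\le18n(1+L)$.
\item[(ii)] If all $\delta_k(t)\le Mt^\beta$, then $\comp(n)\le18(nM/\beta)^{1/(1+\beta)}$.
\item[(iii)] If all $\delta_k(t)\le Mt$ and $n\le M$, then $\comp(n)\le18n(1+\ln(M/n))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, take $c$ to be the stated bound divided by $18$. In (i) and (iii), condition (b) follows from $c\ge n$ and $\delta_k\le1$. Condition (a) is immediate in (i), and in (iii) follows from $\int_0^{1/n}\min\{1,Mt\}\,dt/t=1+\ln(M/n)$. In (ii), we have $nMc^{-\beta}/\beta=c$ and $nMt^\beta\le c(ct)^\beta\le c(1+ct)$.
\end{proof}

\subsection{Part One: Extreme-Value Copulas}

Put $X_k=-1/\ln(1-q_k)$. A copula is \emph{extreme-value} if, for every $r$, the coordinatewise maximum of $r$ independent copies of $X$ has the law of $rX$. These are the copulas of McFadden's generalized extreme value models~\cite{McF78}, including nested logit. The \emph{extremal coefficient} $\kappa\in[1,m]$ is defined by $\Pr[\max_kX_k\le x]=e^{-\kappa/x}$. It equals $m$ for independent items and $1$ for comonotone items.

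We use the spectral representation for the supremum norm~\cite[Chapter~5]{Res87}. It states that we may write
\[
X_k=\max_{r\ge1}\zeta_{rk}/\Gamma_r .
\]
Here $\Gamma_1<\Gamma_2<\cdots$ is a unit-rate Poisson process. The vectors $\zeta_r\ge0$ are i.i.d., independent of this process, and satisfy $\E\zeta_{rk}=1$ and $\max_k\zeta_{rk}=\kappa$.

\begin{theorem}\label{thm:ev}
For every extreme-value copula, $\comp(n)\le18\sqrt{3n\kappa}$. If $n\le3\kappa$, then also $\comp(n)\le18n(1+\ln(3\kappa/n))$.
\end{theorem}

\begin{proof}
Write $\Gamma_1=\Gamma_2e^{-S}$. Then $S$ is a standard exponential, independent of $(\Gamma_r)_{r\ge2}$ and of the $\zeta_r$. Let $\xi_k=1/X_k$. Integrating by parts in $S$ as in Theorem~\ref{thm:factor} gives the certificate
\[
\theta_k=\I(X_k=\zeta_{1k}/\Gamma_1)\cdot\frac{\xi_k}{e^{\xi_k}-1}.
\]
The second factor lies in $[1-\xi_k/2,\,1]$.

Condition on $X_k$ and on the point $(\Gamma,\zeta)$ that attains it. Then $\Gamma\le\kappa\xi_k$. The other points form the original Poisson process restricted to $\{\zeta_k/\Gamma<X_k\}$. So the probability that one of them has smaller $\Gamma$ is at most $\kappa\xi_k$.

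Hence $\delta_k(t)\le(\kappa+\frac12)\ln\frac1{1-t}\le3\kappa t$ for $t\le1/2$. The bound $\delta_k(t)\le3\kappa t$ is trivial for $t>1/2$. Apply Corollary~\ref{cor:rates}.
\end{proof}

\subsection{Part Two: Gaussian Correlations Bounded Away from One}

A \emph{Gaussian copula} has $q_k=Q(Z_k)$, where $Z$ is a centered Gaussian vector with covariance $\Sigma$, all $\Sigma_{kk}=1$, and $Q$ is the standard normal tail. Conditioned on $Z_j=z$, the vector $Z$ has the law of
\begin{equation}\label{eq:line}
P^j(z)=Z+(z-Z_j)\Sigma_{\cdot j}.
\end{equation}

\begin{theorem}\label{thm:rho}
Suppose that $0\le\Sigma_{jk}\le\rho<1$ for $j\ne k$, and let $\beta=\frac{1-\rho}{1+\rho}$. Then $\comp(n)\le18(2nm/\beta)^{(1+\rho)/2}$.
\end{theorem}

\begin{proof}
Along $P^k$, coordinate $k$ is the largest on a half-line $(z^*,\infty)$. Let $g$ be the normal density. Since the slopes are nonnegative, Fact~\ref{fact:path} and integration by parts give
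\[
\int_{z^*}^\infty(v_k-\varphi_k)x_k\,g\,dz\le\int_{z^*}^\infty U'Q\,dz\le\int_{z^*}^\infty Ug\,dz .
\]
Taking expectations and summing over $k$ shows that $\theta_k=\I(Z_k=\max_jZ_j)$ is a certificate. For $z\ge0$, a union bound gives $\delta_k(Q(z))\le mQ(\sqrt\beta z)$.

On $[0,\infty)$, the function $f(z)=e^{z^2/2}Q(z)$ is at most $1$, and $zf(z)$ is increasing. Hence
\[
Q(\sqrt\beta z)/Q(z)^\beta=f(\sqrt\beta z)/f(z)^\beta\le\beta^{-\beta/2}<2 .
\]
So $\delta_k(t)\le2mt^\beta$ for $t\le1/2$, and trivially for $t>1/2$. Apply Corollary~\ref{cor:rates}(ii).
\end{proof}

This bound diverges as $\rho\to1$. The next section removes all dependence on the strength of the correlations.

\section{Small Loss via Entropy}\label{sec:main}

A \emph{scale} is a probability density $g$ on an interval $(z_-,\infty)$, with $z_-\ge-\infty$, that is positive and continuous there, and for which $-g'/g$ is positive, nondecreasing and concave for all large $z$. The Gaussian, exponential, logistic and Gumbel densities are scales. Let $Q$ be the tail function of $g$ and let $h=g/Q$.

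\begin{definition}\label{def:mr}
A copula is \emph{mean-reverting} on the scale $g$ if $q_k=Q(Z_k)$ for a random vector $Z$ with the following property. For each $j$ there is a random curve $P^j:(z_-,\infty)\to(z_-,\infty)^m$ such that $P^j_j(z)=z$, the law of $P^j(z)$ is a version of the conditional law of $Z$ given $Z_j=z$, and
\[
0\le P^j_k(z')-P^j_k(z)\le z'-z\qquad\text{for all $k$ and all $z\le z'$.}
\]
\end{definition}

By~\eqref{eq:line}, every Gaussian copula with $\Sigma_{jk}\ge0$ is mean-reverting, even if $\Sigma$ is singular. The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:main}
For every scale $g$ there is a constant $K_g$ such that every copula on $m$ items that is mean-reverting on $g$ satisfies $\comp(n)\le K_g\,n\ln(2m)$ for all $n$.
\end{theorem}

Write $\ell=\ln(2m)$. Implicit constants depend only on $g$. Translate $g$ so that the conditions on $-g'/g$ hold on $[-1,\infty)$, and define
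\[
\gamma(z)=1/g(z^+),\qquad \lambda(z)=\I(z>0)\cdot\frac{-g'(z)}{g(z)},\qquad\lambda_0=\lambda(0+)>0.
\]
Thus $\lambda$ is nondecreasing and is the derivative of $\ln\gamma$. By concavity, $\lambda(z)/(z+1)$ is nonincreasing on $(0,\infty)$.

For $z>0$ we have $1/h(z)=\int_0^\infty\exp(-\int_z^{z+t}\lambda)\,dt$. So $h$ is nondecreasing there. Also $\lambda(z+t)\le2\lambda(z)$ for $t\le1$, which gives
\begin{equation}\label{eq:hazard}
\lambda(z)\le h(z)\le K\lambda(z)\qquad(z>0),\qquad K:=2/(1-e^{-2\lambda_0}).
\end{equation}
It follows that $\gamma(Z_k)=O(1/q_k)$ and $\lambda(Z_k)=O(1+\ln(1/q_k))$. A union bound gives $\E\max_k\ln(1/q_k)\le1+\ln m$. Therefore
\begin{equation}\label{eq:max}
\E\max_k\lambda(Z_k)=O(\ell),\qquad \E\max_k\ln\frac{\gamma(Z_k)}{\gamma(0)}=O(\ell).
\end{equation}

\subsection{The Certificate}

Fix positive weights $\mu_1,\dots,\mu_m$ that sum to $1$. We will first bound the weighted loss $\sum_k\mu_kL_k$. Abbreviate $\lambda_k=\lambda(Z_k)$ and $h_k=h(Z_k)$, and define the following functions of $Z$:
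\[
Y=\sum_k\mu_k\gamma(Z_k),\qquad \pi_k=\frac{\mu_k\gamma(Z_k)}{Y},\qquad
\bar\lambda=\sum_k\pi_k\lambda_k,\qquad A=\{k:Z_k>0\},
\]
\[
\Psi(Z)=\int_0^\infty\frac{dt}{Y(Z+t\one)},\qquad C=Y\Psi .
\]
Let $\dot P^j_k$ be the derivative of $P_k^j$. Evaluate $P^j$ at an independent point with density $g$, and let $\rho_{jk}(Z)\in[0,1]$ be the conditional mean of $\dot P^j_k$ there, given that the resulting vector is $Z$. In the Gaussian case, $\rho_{jk}=\Sigma_{jk}$.

Since $Y\pi_j=\mu_j/g(Z_j)$ for $j\in A$, we have
\begin{equation}\label{eq:transfer}
\sum_j\mu_j\,\E\int_0^\infty F_j(P^j(z))\,dz=\E\Big[Y\sum_{j\in A}\pi_jF_j(Z)\Big]
\end{equation}
whenever the integrands are nonnegative or the integrals converge absolutely. A factor $\dot P^j_k$ on the left becomes $\rho_{jk}$ on the right. The items omitted from the right-hand sum satisfy
\begin{equation}\label{eq:inactive}
Y\sum_{j\notin A}\pi_j\le\gamma(0).
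\end{equation}

\begin{proposition}\label{prop:flow}
The function $\theta_k=h_kC\sum_{j\in A}\pi_j\rho_{jk}$, capped at $1$, is a nonnegative certificate.
\end{proposition}

\begin{proof}
The function $\Psi$ is nonincreasing in each coordinate, and $P^j(z)\le P^j(z+t)\le P^j(z)+t\one$. Hence
\[
0\le\Psi(P^j(z))-\Psi(P^j(z+t))\le\int_0^t\frac{ds}{Y(P^j(z)+s\one)}\le\frac{t}{Y(P^j(z))}.
\]
So along $P^j$, the function $\Psi$ is Lipschitz with $-\Psi'\le1/Y$. It tends to $0$, because $\Psi\le Q(z)/\mu_j$ for $z\ge0$. The utility $U$ along the curve is bounded and nonnegative, so integration by parts gives
\[
\int_0^\infty\Psi U'\,dz\le\int_0^\infty\frac UY\,dz .
\]
Apply~\eqref{eq:transfer} to both sides. The right side becomes $\E[u\sum_{j\in A}\pi_j]\le\E[u]$. By Fact~\ref{fact:path}, $U'=\sum_kh_k\dot P^j_k(v_k-\varphi_k)x_k$, so the left side becomes $\sum_k\E[\theta_k(v_k-\varphi_k)x_k]$.
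\end{proof}

\subsection{Two Potential Arguments}

The certificate loses when the slopes $\rho_{jk}$ are below $1$, and when different items have different hazard rates. We bound these two effects in turn. The first argument uses the potential $\ln(1/\pi_j)$, whose $\pi$-average is the entropy of $\pi$.

\begin{lemma}\label{lem:entropy}
$\displaystyle\mathcal D:=\E\Big[Y\sum_{j\in A}\sum_k\pi_j\pi_k\lambda_k(1-\rho_{jk})\Big]=O(\ell)$.
\end{lemma}

\begin{proof}
Along $P^j$, for almost every $z>0$,
\begin{equation}\label{eq:logpi}
(\ln\pi_j)'=(\lambda_j-\bar\lambda)+e_j,\qquad e_j:=\sum_k\pi_k\lambda_k(1-\dot P^j_k)\ge0 .
\end{equation}
By~\eqref{eq:transfer}, $\mathcal D=\sum_j\mu_j\E\int_0^\infty e_j\,dz$.

Fix $M<\infty$. Along $P^j$, the function $Y$ is nondecreasing and unbounded. So $\{z\ge0:Y\le M\}$ is empty or a bounded interval starting at $0$. Since $\pi_j\le1$, the integral of~\eqref{eq:logpi} over this set is at most $\ln(1/\pi_j(P^j(0)))$.

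Multiply by $\mu_j$, take expectations, and sum over $j$. All coordinates of $Z$ are bounded above on $\{Y\le M\}$, so the integrals converge absolutely. Because $\lambda_j=0$ for $j\notin A$, the terms $\lambda_j-\bar\lambda$ contribute
\[
\E\Big[\I(Y\le M)\,Y\sum_{j\in A}\pi_j(\lambda_j-\bar\lambda)\Big]
=\E\Big[\I(Y\le M)\,Y\bar\lambda\sum_{j\notin A}\pi_j\Big]\ge0 .
\]
Dropping this contribution and letting $M\to\infty$ gives
\begin{equation}\label{eq:start}
\mathcal D\le\sum_j\mu_j\ln\frac1{\mu_j}+\sum_j\mu_j\,\E\ln\frac{Y(P^j(0))}{\gamma(0)} .
\end{equation}
The first sum is at most $\ln m$. The function $\ln(Y/\gamma(0))$ is nonnegative and nondecreasing along $P^j$. So each expectation in the second sum is at most $\E[\ln(Y(Z)/\gamma(0))]/Q(0)$, which is $O(\ell)$ by~\eqref{eq:max}.
\end{proof}

The second potential is the $\pi$-weight of the items ranked above $j$. Along $P^j$, item $j$ overtakes each other item at most once.

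\begin{lemma}\label{lem:rank}
Let $G=\sum_{j,k}\pi_j\pi_k(\lambda_j-\lambda_k)^+$. Then $\E[YG]=O(\ell)$.
\end{lemma}

\begin{proof}
Define
\[
s_{jk}=\tfrac12\I(Z_k>Z_j)+\tfrac12\I(Z_k\ge Z_j),\qquad
F_j=\sum_k\pi_ks_{jk},\qquad B_j=\sum_k\pi_ks_{jk}(\lambda_k-\bar\lambda).
\]
Then $0\le F_j\le1$. The quantity $B_j$ is the covariance under $\pi$ of two nondecreasing functions of $Z_k$, so $0\le B_j\le\bar\lambda$. Since $s_{jk}=\frac12(1+\operatorname{sgn}(Z_k-Z_j))$, symmetrizing in $j$ and $k$ gives
\begin{equation}\label{eq:gini}
\sum_j\pi_jB_j=\frac14\sum_{j,k}\pi_j\pi_k|\lambda_j-\lambda_k|=\frac G2 .
\end{equation}

Follow $P^j$ on $[0,\infty)$. Each difference $P^j_k(z)-z$ is continuous and nonincreasing. So each of the two indicators in $s_{jk}$ changes at most once, from $1$ to $0$, at a time when $P^j_k(z)=z$.

Fix one of the two kinds of indicator. List the items for which it changes as $k_1,k_2,\dots$, latest first. When it changes for $k_r$, the items $j,k_1,\dots,k_r$ all have scores at least that of $k_r$. At that moment,
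\[
\pi_{k_r}\le\frac{\mu_{k_r}}{\mu_j+\mu_{k_1}+\dots+\mu_{k_r}} .
\]
By the inequality $y/(x+y)\le\ln((x+y)/x)$, these bounds sum to at most $\ln(1/\mu_j)$. Each kind of indicator has weight $1/2$, so the jumps of $F_j$ have total size at most $\ln(1/\mu_j)$.

Between jumps, $\dot P^j_k\le1$ and $0\le s_{jk}\le1$ give
\[
F_j'=\sum_k\pi_ks_{jk}\Big(\lambda_k\dot P^j_k-\sum_l\pi_l\lambda_l\dot P^j_l\Big)\ge B_j-e_j .
\]
Therefore $\int_0^\infty B_j\,dz\le1+\ln(1/\mu_j)+\int_0^\infty e_j\,dz$. By~\eqref{eq:transfer},
\[
\E\Big[Y\sum_{j\in A}\pi_jB_j\Big]\le1+\ln m+\mathcal D .
\]
By~\eqref{eq:inactive} and~\eqref{eq:max}, the items $j\notin A$ add at most $\gamma(0)\E\bar\lambda=O(\ell)$. The claim follows from~\eqref{eq:gini} and Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Bounding the Loss}

For $k\in A$, the weight that appears in the loss is
\begin{equation}\label{eq:weight}
\mu_k/q_k=Y\pi_kh_k .
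\end{equation}

\begin{lemma}\label{lem:speed}
$\displaystyle\sum_k\mu_k\,\E\big[\I(k\in A)\,(1-h_kC)^+/q_k\big]=O(\ell)$.
\end{lemma}

\begin{proof}
Call $k\in A$ \emph{close} if $\max_j\lambda_j\le\frac32\lambda_k$, and \emph{far} otherwise.

Suppose that $k$ is close. Put $r_j(t)=\gamma(Z_j)/\gamma(Z_j+t)$ and $D_j=(\lambda_j-\lambda_k)^+\le\lambda_k/2$. Then
\[
\frac1{h_k}=\int_0^\infty r_k\,dt,\qquad C=\int_0^\infty\frac{r_k}{\sum_j\pi_jr_k/r_j}\,dt,\qquad r_k(t)\le e^{-\lambda_kt}.
\]
Moreover, $r_k/r_j\le e^{D_jt}$. This follows from monotonicity of $\lambda$ when $Z_j\le Z_k$, and from concavity of $\lambda$ on $(0,\infty)$ when $Z_j>Z_k$. Using $1/(1+y)\ge1-y$, we obtain
\[
\frac1{h_k}-C\le\sum_j\pi_j\int_0^\infty e^{-\lambda_kt}(e^{D_jt}-1)\,dt
=\sum_j\frac{\pi_jD_j}{\lambda_k(\lambda_k-D_j)}\le\frac2{\lambda_k^2}\sum_j\pi_jD_j .
\]
By~\eqref{eq:hazard}, $h_k(1-h_kC)^+\le2K^2\sum_j\pi_jD_j$. By~\eqref{eq:weight} and Lemma~\ref{lem:rank}, close items contribute at most $2K^2\E[YG]=O(\ell)$.

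Suppose that $k$ is far. Since $\lambda(z)/(z+1)$ is nonincreasing, $\max_jZ_j\ge\frac32Z_k$. The function $Q$ is log-concave on $[0,\infty)$, so
\[
q_{\min}:=\min_jq_j\le Q(0)\,\big(q_k/Q(0)\big)^{3/2}.
\]
Thus $1/q_k=O(q_{\min}^{-2/3})$. Splitting at $q_k=m^{-3}$ gives
\[
\E[\I(k\text{ is far})/q_k]\le3\ln m+O(1)\cdot m\int_0^{m^{-3}}t^{-2/3}\,dt=O(\ell).
\]
Since $(1-h_kC)^+\le1$ and the weights sum to $1$, far items also contribute $O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the certificate of Proposition~\ref{prop:flow}. The event $k\notin A$ contributes at most $1/Q(0)$ to $L_k$. For $k\in A$,
\[
1-\theta_k\le(1-h_kC)^++\sum_{j\in A}\pi_j(1-\rho_{jk})+\sum_{j\notin A}\pi_j .
\]
Multiply by $\mu_k/q_k$, sum over $k\in A$, and take expectations. The first term gives $O(\ell)$ by Lemma~\ref{lem:speed}. By~\eqref{eq:weight}, \eqref{eq:hazard} and~\eqref{eq:inactive}, the other two give at most $K\mathcal D$ and $K\gamma(0)\E\bar\lambda$. Hence $\sum_k\mu_kL_k\le\Lambda$ for some $\Lambda=O(\ell)$ that does not depend on $\mu$.

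It remains to bound all the losses with a single certificate. Let $\mathcal L\subseteq\R^m$ be the convex set of finite loss vectors of nonnegative certificates. For any probability vector $\nu$, the choice $\mu_k=(\nu_k+1/m)/2$ gives some $L\in\mathcal L$ with $\nu\cdot L\le2\Lambda$. If $\mathcal L$ were disjoint from $(-\infty,3\Lambda)^m$, a separating hyperplane would give a probability vector $\nu$ with $\nu\cdot L\ge3\Lambda$ on all of $\mathcal L$, a contradiction. So some nonnegative certificate has every $L_k\le3\Lambda$. Corollary~\ref{cor:rates}(i) completes the proof.
\end{proof}

\appendix

\section{Lower Bound Examples}\label{app:lower}

Both examples use the following version of the menus of~\cite{BCKW15,HN19}. Norms are Euclidean.

\begin{lemma}\label{lem:menu}
Let $\mathcal S_1,\mathcal S_2,\ldots$ be disjoint nonempty compact sets of unit vectors in $\R^2$. There are indices $d_k$ and numbers $\eta_k>0$ with $\sum_k\eta_k=\infty$ such that the following holds for every sufficiently fast-growing sequence $t_k$.

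There is a menu of pairs $(x,p)$ with $\|x\|\le1/2$ and $p\ge0$, containing $(0,0)$, in which each $x$ is a nonnegative multiple of a vector in some $\mathcal S_d$. For every $w\in\R^2$, some option maximizes $w\cdot x-p$. If $\|w\|\ge t_k$ and $w/\|w\|\in\mathcal S_{d_k}$, then every maximizer has $p\ge\eta_kt_k$.
\end{lemma}

\begin{proof}
We build the sequence in phases $s=1,2,\ldots$. Choose an integer $N_s$ such that $e\cdot e'\le1-1/N_s$ whenever $e$ and $e'$ lie in different sets among $\mathcal S_1,\dots,\mathcal S_{2^s}$. Phase $s$ has $N_s$ rounds and increment $2^{-s}/(4N_s)$. A radius starts at $1/4$ and grows by the current increment at the beginning of each round. Each round then has one stage for each index $d=1,\dots,2^s$.

Let $d_k$, $r_k$ and $\eta_k$ be the index, radius and increment of the $k$th stage overall. Then $r_k\le1/2$, and each phase adds $1/4$ to $\sum_k\eta_k$. For $l<k$, $e\in\mathcal S_{d_k}$ and $e'\in\mathcal S_{d_l}$, we have
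\[
r_l\,(e\cdot e')\le r_k-\eta_k .
\]
If stage $l$ is in an earlier round, this follows from $r_l\le r_k-\eta_k$. If it is in the same round, it follows from $r_k/N_s\ge\eta_k$.

Let $t_k$ grow fast enough that $\eta_kt_k$ increases to infinity. Offer $(0,0)$ and all pairs $(r_ke,\eta_kt_k)$ with $e\in\mathcal S_{d_k}$. Maximizers exist by compactness, since the prices diverge. A vector $w$ as in the statement obtains at least $(r_k-\eta_k)\|w\|>0$ from stage $k$, and strictly less from every earlier stage. So it chooses an option from stage $k$ or later.
\end{proof}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] There is an affiliated distribution on two items, with equal-revenue marginals, for which $\rev_1=\infty$ and $\vcg_N=2N$ for all $N\ge2$.
\item[(ii)] The Gaussian copula on two items with correlation $-1$ has $\comp(4)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
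(i) Let $\mathcal S_d$ consist of the positive unit vectors with $\log_2(e_1/e_2)\in[4^{-d}/2,\,4^{-d}]$. Apply Lemma~\ref{lem:menu}, taking the $t_k$ to be distinct powers of $2$. Partition $[1,\infty)$ into the intervals $[2^i,2^{i+1})$, and subdivide each $[t_k,2t_k)$ into $4^{d_k}$ cells of equal logarithmic length.

Draw $v_1$ from the equal-revenue distribution. Draw $v_2$ afresh from the same distribution, conditioned on lying in the cell of $v_1$. Both marginals are equal-revenue, so $\vcg_N=2N$. The joint density is a product on each diagonal block and is zero elsewhere. It is therefore log-supermodular, which is the definition of affiliation~\cite{MW82}.

With probability $1/(2t_k)$, we have $v_1\in[t_k,2t_k)$. Within a cell, each logarithmic quarter has conditional probability at least $1/8$. If $v_1$ is in the top quarter and $v_2$ is in the bottom quarter, then $v/\|v\|\in\mathcal S_{d_k}$. So the menu earns at least $\sum_k\eta_k/128=\infty$.

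(ii) Here $q_2=1-q_1$. Choose distinct $a_d\in[1/4,1/2]$, and let $\mathcal S_d$ contain only the unit vector in direction $(1,-a_d)$. Apply Lemma~\ref{lem:menu}. If the $t_k$ grow fast enough, there is a smooth $f:[0,\infty)\to[1/4,1/2]$ with $|f'|,|f''|\le1/100$ that equals $a_{d_k}$ on $[\ln t_k,\ln2t_k]$.

The function $y(q)=f(\ln(1/q))/q$ is decreasing and convex, since $y'=-(f+f')/q^2$ and $y''=(2f+3f'+f'')/q^3$. Let $y_\varepsilon\le y$ agree with $y$ on $[\varepsilon,1]$ and with its tangent at $\varepsilon$ on $[0,\varepsilon]$. Put $B=y_\varepsilon(0)$ and
\[
v_1=1/q_1,\qquad v_2=B-y_\varepsilon(q_1).
\]
Item 2 is regular, because $V_2$ is nonnegative, nonincreasing and concave. Also $\vcg_N\le N+B$.

For each option $(x,p)$ of the menu, offer bidder 1 the allocation $(\frac12,\frac12)+x$ at price $p+B(\frac12+x_2)$. With $w=(v_1,v_2-B)$, her utility is $(w_1+w_2)/2+w\cdot x-p$. The first term is nonnegative, so participation is individually rational.

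Whenever bidder 1 does not receive item 2, sell it to the other three bidders in a second-price auction. We have $v_2\ge B-v_1/2$, and the median of three equal-revenue draws has mean $3$. So this auction earns at least $B-3/2$ in expectation. Therefore
\[
\rev_4\ge B-\frac32+\sum_{k:\,2t_k\le1/\varepsilon}\frac{\eta_k}2 .
\]
For every $N$, this exceeds $N+B$ once $\varepsilon$ is small enough.
\end{proof}

Example (i) has nondecreasing conditional curves, so it satisfies the lower inequality of Definition~\ref{def:mr}. Example (ii) satisfies the upper inequality.

Regularity is also needed, even for approximation. Let $\mathcal S_d=\{e_d\}$ for distinct unit vectors $e_d$ near the diagonal. Let $v=t_ke_{d_k}$ with probability $1/t_k$, and $v=0$ otherwise. For fast-growing $t_k$, these values are comonotone and $\srev_1$ is finite, but $\rev_1=\infty$ by Lemma~\ref{lem:menu}. This is essentially the example of~\cite{HN19}.

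\section{Gaussian Correlations of Arbitrary Sign}\label{app:signed}

Theorem~\ref{thm:lower}(ii) rules out an exact guarantee for all Gaussian copulas. The approximation guarantee survives.

\begin{theorem}\label{thm:signed}
For every Gaussian copula, all regular marginals and every $n$, we have $\rev_n\le O(\ln2m)\cdot\srev_n$, with an absolute constant.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:main} with $Z_k\sim N(-2,1)$, so $\lambda(z)=z+2$ for $z>0$. The curves are the lines~\eqref{eq:line}, with slopes $\rho_{jk}=\Sigma_{jk}\in[-1,1]$. Let $s_k$ be item $k$'s contribution to $\srev_n$. We may assume $\srev_n>0$. Set $\mu_k=\frac12(s_k/\srev_n+1/m)$.

Let $b$ be the least number with $b\ge\sqrt{\ln4m}$ and $Q(b)\le1/n$. Define $b'$ by $\gamma(b')=4m\gamma(b)$. For $z\ge b$ we have $\gamma(2z)/\gamma(z)\ge e^{z^2}\ge4m$, so $b'\le2b$. By~\eqref{eq:hazard}, $Q(b')\ge Q(b)/(8Km)$. Either $Q(b)=1/n$ or $b=\sqrt{\ln4m}$, and in both cases
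\begin{equation}\label{eq:window}
\ln\frac1{nQ(b')}\le O(\ell).
\end{equation}
Define
\[
\sigma=\sum_{j:Z_j>b}\pi_j,\qquad \theta_k=\min\Big\{1,\ h_kC\sum_{j:Z_j>b}\pi_j\rho_{jk}\Big\}.
\]

\emph{Step one: $\theta$ is a certificate.} By Jensen's inequality, $Y(Z+t\one)\ge Y(Z)e^{\bar\lambda t}$, so $C\le1/\bar\lambda$. Also $\sigma\le\bar\lambda/\lambda(b)$. We claim that
\begin{equation}\label{eq:bounded}
|\theta_k|\le h_kC\sigma\le\min\{h_k/\lambda(b),\,4K\}.
\end{equation}
Only the bound $4K$ needs proof. If $Z_k\le2b$, then $h_k\le h(2b)\le2K\lambda(b)$. If $Z_k>2b$, the items with $Z_j\le Z_k/2$ have total $\pi$-weight at most $2m\gamma(Z_k/2)/\gamma(Z_k)\le1/2$. So $\bar\lambda\ge\lambda_k/4$ and $h_kC\le4K$.

Now repeat the proof of Proposition~\ref{prop:flow}, integrating from $b$. The inequality $-\Psi'\le1/Y$ uses only $\rho_{jk}\le1$. The function $\Psi$ is still Lipschitz along each line, because $|\rho_{jk}|\le1$ and $Y\ge\gamma(0)$. The integrals converge absolutely by~\eqref{eq:bounded}, since $\E[v_k-\varphi_k]<\infty$ for bounded marginals.

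\emph{Step two: Lemmas~\ref{lem:entropy}--\ref{lem:speed} still hold.} Their proofs use nonnegative slopes in only two places, both in Lemma~\ref{lem:entropy}.

The first is the shape of $\{z\ge0:Y\le M\}$. This set is still a bounded interval, because $Y$ is convex and unbounded along the line. If the interval starts at $z_1>0$, then $Y$ is smaller at $z_1$ than at $0$, so $\pi_j$ is larger there. Thus~\eqref{eq:start} holds as before.

The second is the bound on the last sum in~\eqref{eq:start}. The coordinates of $P^j(0)$ are Gaussian, with mean at most $0$ and variance at most $1$. Since $\ln\gamma$ grows quadratically, $\E\ln(Y(P^j(0))/\gamma(0))=O(\ell)$.

\emph{Step three: the loss on the top quantiles.} Let $L_k^n=\E[\I(q_k\le1/n)(1-\theta_k)/q_k]$. By~\eqref{eq:window} and~\eqref{eq:bounded}, the event $Z_k\le b'$ contributes $O(\ell)$ to $L_k^n$.

If $Z_k>b'$, then $1-\sigma\le2m\gamma(b)/\gamma(b')=1/2$, so $h_kC\le8K$. Therefore
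\[
1-\theta_k\le(1-h_kC)^++8K\sum_{j\in A}\pi_j(1-\rho_{jk})+8K(1-\sigma).
\]
Weight this by~\eqref{eq:weight}, sum over $k$, and take expectations. The first two terms give $O(\ell)$ by Lemmas~\ref{lem:speed} and~\ref{lem:entropy}. For the third, note that $Y(1-\sigma)\le\gamma(b)$ and $\E[h_k\I(Z_k>b')]\le Kg(b')$. So it gives $O(m\gamma(b)/\gamma(b'))=O(1)$. Hence
\begin{equation}\label{eq:toploss}
\sum_ks_kL_k^n\le2\,\srev_n\sum_k\mu_kL_k^n=O(\ell)\cdot\srev_n .
\end{equation}

\emph{Step four: revenue.} Write $y^-=(-y)^+$. Then $\Phi_k^+\le\varphi_k^++(1-\theta_k)v_k+\theta_k^-\varphi_k^-$. Concavity and $R_k(1)\ge0$ give $\varphi_k^-\le q_kv_k/(1-q_k)$. So $\theta_k^-\varphi_k^-\le(1-\theta_k)v_k$ when $q_k\le1/2$. When $q_k>1/2$, inequality~\eqref{eq:bounded} gives
\[
\theta_k^-\varphi_k^-\le\frac{V_k(1/2)}{\lambda(b)}\cdot\frac{g(Z_k)}{1-q_k}=O(s_k)\cdot\frac{1+|Z_k|}{\lambda(b)} .
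\]
Since $\lambda(b)=\Omega(\sqrt{\ln2n})$, the maximum of this over $n$ bidders has expectation $O(s_k)$.

By~\eqref{eq:decomp}, $n\overline R_k(1/n)\le s_k/(1-1/e)$. A bidder with $q_k>1/n$ therefore has $(1-\theta_k)v_k=O(s_k)$. The expected sum of $(1-\theta_k)v_k$ over bidders with $q_k\le1/n$ is at most $n\overline R_k(1/n)L_k^n=O(s_kL_k^n)$. Finally, $nR_k(0)$ and the maximum of $\varphi_k^+$ together contribute exactly $s_k$.

Proposition~\ref{prop:bench} now gives $\rev_n\le\sum_kO(s_k)(1+L_k^n)$, and~\eqref{eq:toploss} completes the proof.
\end{proof}

\end{document}
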